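\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\def\dmd{\diamondsuit}
\def\bG{{\mathbf G}}
\def\bT{{\mathbf T}}
\def\bS{{\mathbf S}}
\def\bX{{\mathbf X}}
\def\bC{{\mathbf C}}
\def\bF{{\mathbb F}}
\def\SL{\operatorname{SL}}
\def\SU{\operatorname{SU}}
\def\GU{\operatorname{GU}}
\def\Sp{\operatorname{Sp}}
\def\PSp{\operatorname{PSp}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\newcommand{\ls}[2]{{}^{#1}\!{#2}}

\begin{document}

\title{The torsion group of endotrivial modules in three steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20D20}

\begin{abstract}
Carlson and Th\'evenaz attached to a Sylow $p$-subgroup $S$ of a finite
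group $G$ an increasing sequence of subgroups $\rho^i(S)$ of $N_G(S)$.
By a theorem of Grodal, its limit determines the endotrivial modules with
trivial source, and is reached after a number of steps bounded in terms
of~$S$. We prove that three steps suffice for every finite group, and that
this is best possible at every prime. The proof uses the classification
of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $k$ be an algebraically closed field of characteristic~$p$ and let $G$
be a finite group with a Sylow $p$-subgroup $S\neq1$. The endotrivial
$kG$-modules are the invertible objects of the stable module category, and
their classes form an abelian group $T(G)$. This paper is about the subgroup
\[
K(G)=\operatorname{Ker}\{T(G)\longrightarrow T(S)\}.
\]
It follows from \cite{CT1} that $K(G)$ is the full torsion subgroup of
$T(G)$, except possibly when $S$ is cyclic, generalized quaternion or
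semi-dihedral.

The Green correspondence identifies $K(G)$ with
$(N/J)^*=\Hom(N/J,k^\times)$ for a certain subgroup $J$ of $N=N_G(S)$.
Building on \cite{Ba} and \cite{CMN}, Carlson and Th\'evenaz \cite{CT2}
approximated $J$ from below by a sequence
$\rho^1(S)\subseteq\rho^2(S)\subseteq\cdots$, defined by iterated
intersections of local subgroups. Their main theorem is that $J=\rho^2(S)$
if $S$ is abelian. They found by computer that $G_2(5)$ needs a third step
for $p=3$, and they asked whether $J$ is always the limit $\rho^\infty(S)$.

Grodal \cite[Theorem F]{Gr} answered this question positively. He proved
that $J=\rho^r(S)$ as soon as $r$ exceeds the nilpotency class of~$S$, or
is at least the number of terms in a longest chain of nontrivial
$p$-radical subgroups. Both bounds can be arbitrarily large. Further
conditions under which $r=2$ suffices are given in \cite{Gr} and by
Mazza \cite{Maz}. Craven \cite{Cr} treated the quasisimple sporadic groups,
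among which $r=2$ fails only for $3.J_3$ with $p=2$. To our knowledge,
no bound independent of $G$ has been proved before.

Our main result, Theorem~\ref{thm:main}, is that
\[
\rho^3(S)=\rho^\infty(S)\qquad\text{and}\qquad
K(G)\cong\big(N_G(S)/\rho^3(S)\big)^*
\]
for every finite group $G$ and every prime $p$ dividing its order. In fact
only some of the generators of $\rho^3(S)$ are needed, all of them coming
from normal subgroups of~$S$. There is no prime for which $3$ can be
replaced by~$2$.

Sections \ref{sec:obs} and \ref{sec:normal} study the local subgroups that
prevent a character of $N$ from extending to a weak homomorphism in the
sense of Balmer. This part is elementary, and it already settles the case
where $N$ controls fusion. In Section~\ref{sec:main} we reduce the theorem
to central extensions of almost simple groups whose socle has $p$-rank at
least~$3$. These are eliminated in Sections \ref{sec:lie}
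and~\ref{sec:spor}, using the classification of finite simple groups. For
the sporadic groups we rely on the results of \cite{Cr}, some of which were
obtained by computer. The last section contains the examples showing that
the bound is sharp.

\section{Endotrivial modules and weak homomorphisms}\label{sec:prelim}

\noindent
We keep the notation $G$, $S$, $N$, and write $\ls gQ=gQg^{-1}$ and
$Q^g=g^{-1}Qg$. A \emph{character} always means a homomorphism to
$k^\times$. For a finite group $X$, let $\dmd(X)$ be the subgroup generated
by the commutators and the $p$-elements of~$X$. It is the common kernel of
the characters of~$X$.

\begin{lemma}\label{lem:char}
Let $X$ be a finite group.
\begin{itemize}
\item[(a)] Let $Y$ and $D$ be subgroups of $X$ with $\dmd(X)\subseteq D$.
A character of $Y$ extends to a character of $X$ trivial on $D$ if and only
if it is trivial on $Y\cap D$.
\item[(b)] A character of $X$ is determined by its restriction to the
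normalizer of a Sylow $p$-subgroup.
\item[(c)] If $X$ is a $p'$-group acted on by a $p$-group $R$, then an
$R$-invariant character of $X$ is determined by its restriction to $C_X(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $X/D$ is abelian and $k^\times$ is divisible.
Part (b) is the Frattini argument, and (c) follows from $X=[X,R]C_X(R)$.
\end{proof}

A \emph{weak homomorphism} is a map $\theta:G\to k^\times$ such that
$\theta(g)=1$ if $g\in S$ or $S\cap\ls gS=1$, and such that
$\theta(ab)=\theta(a)\theta(b)$ if $S\cap\ls aS\cap\ls{ab}S\neq1$. These
maps form a group $A(G)$. We call a character of $N$ \emph{extendable} if
it is the restriction of a weak homomorphism.

\begin{thm}[Balmer \cite{Ba}]\label{thm:balmer}
There is an isomorphism $K(G)\cong A(G)$.
\end{thm}

\begin{thm}[Carlson--Mazza--Th\'evenaz \cite{CMT}, Navarro--Robinson
\cite{NR}]\label{thm:nr}
If $G$ is $p$-nilpotent of $p$-rank at least~$2$, then $K(G)$ consists of
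the classes of the one-dimensional $kG$-modules.
\end{thm}

Any character of $G$ yields a weak homomorphism once its values at the
elements $g$ with $S\cap\ls gS=1$ are replaced by~$1$. This assignment is
injective by Lemma~\ref{lem:char}(b). In the situation of
Theorem~\ref{thm:nr} it is therefore bijective, so every extendable
character of $N$ then extends to a character of~$G$.

\section{Partial homomorphisms and obstructions}\label{sec:obs}

\noindent
We construct weak homomorphisms by descending through the orders of the
Sylow intersections. The next two lemmas follow the pattern of Alperin's
fusion theorem \cite{Al}. They are an elementary substitute for Grodal's
normalizer decomposition \cite{Gr}, and related arguments appear in
\cite{BCGLO} and \cite[Section 3]{Cr}.

\begin{defi}
Let $d$ be a power of $p$ with $p\leq d\leq|S|$, and let $G_d$ be the set
of all $g\in G$ with $|S\cap S^g|\geq d$. A \emph{$d$-homomorphism} is a map
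$\theta:G_d\to k^\times$ such that $\theta(ab)=\theta(a)\theta(b)$ whenever
$S$ contains $R$, $\ls bR$ and $\ls{ab}R$ for some subgroup $R$ of order at
least~$d$.
\end{defi}

A $d$-homomorphism restricts to a character of $N_G(R)$ for each
$R\subseteq S$ of order at least~$d$, so it is trivial on~$S$. The
$|S|$-homomorphisms are the characters of~$N$. The $p$-homomorphisms,
extended by the value~$1$, are the weak homomorphisms.

A subgroup $Q\subseteq S$ is \emph{fully normalized} if $N_S(Q)$ is a Sylow
$p$-subgroup of $N_G(Q)$. By Sylow's theorem, every $R\subseteq S$ is
conjugate to a fully normalized subgroup~$Q$, which we fix for each
conjugacy class, and we can choose $u_R\in G$ with
\[
\ls{u_R}R=Q\qquad\text{and}\qquad\ls{u_R}N_S(R)\subseteq S.
\]

\begin{lemma}\label{lem:unique}
A $d$-homomorphism is determined by its restriction to~$N$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is trivial on~$N$. We show by descending induction
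on $|R|\geq d$ that $\theta(g)=1$ if $R$ and $R'=\ls gR$ lie in~$S$. We may
assume $R\neq S$. Then $R$, $R'$ and their representative $Q$ are properly
contained in their normalizers in~$S$. By induction, $\theta$ is trivial on
$u_R$, on $u_{R'}$ and on $N_G(Q)\cap N_G(N_S(Q))$. By
Lemma~\ref{lem:char}(b) it is trivial on $N_G(Q)$. This group contains
$u_{R'}gu_R^{-1}$, so $\theta(g)=1$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $p\leq d<|S|$ and let $\theta$ be a $pd$-homomorphism. Suppose that for
every fully normalized $Q$ of order~$d$, the restriction of $\theta$ to
$N_G(Q)\cap N_G(N_S(Q))$ extends to a character $\psi_Q$ of $N_G(Q)$. Then
$\theta$ extends to a $d$-homomorphism.
\end{lemma}

\begin{proof}
Put $T=N_S(Q)$. If $x\in N_G(Q)\cap G_{pd}$, then
$T\cap T^x=N_{S\cap S^x}(Q)$ properly contains~$Q$. Hence
Lemma~\ref{lem:unique}, applied to $N_G(Q)$, shows that $\psi_Q=\theta$ on
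$N_G(Q)\cap G_{pd}$.

Suppose that $R$ and $R'=\ls gR$ are subgroups of $S$ of order~$d$, with
representative~$Q$. Set
\[
\theta'(g,R)=\theta(u_{R'})^{-1}\,\psi_Q(u_{R'}gu_R^{-1})\,\theta(u_R).
\]
Then $\theta'(ab,R)=\theta'(a,\ls bR)\,\theta'(b,R)$ whenever these terms
are defined. If $g\in G_{pd}$, then $R_1=N_{S\cap S^g}(R)$ has order at
least $pd$, and its conjugates by $u_R$, $g$ and $u_{R'}g$ all lie in~$S$.
So $x=u_{R'}gu_R^{-1}$ belongs to $G_{pd}$ and
\[
\psi_Q(x)=\theta(x)=\theta(u_{R'})\,\theta(g)\,\theta(u_R)^{-1},
\]
which gives $\theta'(g,R)=\theta(g)$. If $g\notin G_{pd}$, then necessarily
$R=S\cap S^g$. Thus $\theta'(g,R)$ depends only on~$g$ and defines the
required extension.
\end{proof}

Now let $\chi$ be a character of $N$ that is not extendable. Let $d$ be
minimal such that $\chi$ extends to a $d$-homomorphism~$\theta$. Then
$d>p$. For any $p$-subgroup $R$ of $G$ of order at least~$d$, define a
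character $\theta_R$ of $N_G(R)$ by
\[
\theta_R(x)=\theta(\ls gx),\qquad\text{where }\ls gR\subseteq S.
\]
If also $\ls{cg}R\subseteq S$, then
$\theta(\ls{cg}x)=\theta(c)\theta(\ls gx)\theta(c)^{-1}$, so the choice of
$g$ does not matter. These characters are therefore compatible with
conjugation, and $\theta_R=\theta_T$ on $N_G(R)\cap N_G(T)$ if
$R\subseteq T$.

\begin{defi}
Let $M$ be a subgroup of $G$ with Sylow $p$-subgroup~$T$. We call $M$ an
\emph{obstruction} for $\chi$ if $|T|\geq d$ and the restriction of
$\theta_T$ to $N_M(T)$ does not extend to a character of~$M$. An
obstruction $M$ is \emph{local} if $O_p(M)\neq1$.
\end{defi}

\begin{prop}\label{prop:obs}
With this notation, the following hold.
\begin{itemize}
\item[(a)] For some $Q\subseteq S$ of order $d/p$, the group $N_G(Q)$ is a
local obstruction.
\item[(b)] Let $M$ have a Sylow $p$-subgroup $T$ of order at least~$d$. A
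character of $M$ that agrees with $\theta_T$ on $N_M(T)$ agrees with
$\theta_R$ on $N_M(R)$ for every $p$-subgroup $R$ of $M$ of order at
least~$d$. In particular, any subgroup containing an obstruction is an
obstruction.
\item[(c)] If $M$ is an obstruction, then so is every normal subgroup of
$M$ of order divisible by~$d$.
\item[(d)] If $S\subseteq X\subseteq G$ and the restriction of $\chi$ to
$N_X(S)$ is extendable in~$X$, then $X$ contains no local obstruction.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:extend} and the minimality of~$d$.
For~(b), conjugate so that $R\subseteq T\subseteq S$, and apply
Lemma~\ref{lem:unique} to~$M$.

(c) Let $X$ be such a normal subgroup, let $T$ be a Sylow $p$-subgroup
of~$M$, and put $R=T\cap X$. Then $M=XN_M(R)$. Suppose that a character
$\psi$ of $X$ agrees with $\theta_R$ on $N_X(R)$. By
Lemma~\ref{lem:char}(b), $\psi$ is invariant under $N_M(R)$. Hence
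$xn\mapsto\psi(x)\theta_R(n)$ is a well-defined character of~$M$. It agrees
with $\theta_T$ on $N_M(T)\subseteq N_M(R)$, a contradiction.

(d) Let $\varphi$ be a weak homomorphism of $X$ that agrees with $\chi$ on
$N_X(S)$. Then $\varphi=\theta$ on $X_d$ by Lemma~\ref{lem:unique}. If
$M\subseteq X$ is a local obstruction, we may conjugate in $X$ so that its
Sylow subgroup $T$ lies in~$S$. Then $\varphi$ restricts to a character of
$N_X(O_p(M))\supseteq M$ that agrees with $\theta_T$ on $N_M(T)$, a
contradiction.
\end{proof}

\section{Normal subgroups of the Sylow subgroup}\label{sec:normal}

\noindent
For $1\neq Q\subseteq S$, the subgroups of \cite[Section 4]{CT2} are
\[
\rho^1(Q)=\dmd(N_G(Q)),\qquad
\rho^i(Q)=\langle\,N_G(Q)\cap\rho^{i-1}(Q')\mid1\neq Q'\subseteq S\,\rangle,
\]
and $\rho^\infty(Q)$ is their union. Every weak homomorphism is trivial on
$\rho^\infty(Q)$, by induction on~$i$ \cite[Proposition 4.1]{CT2}.

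For a nontrivial normal subgroup $A$ of~$S$, we put
\[
\tau(A)=\langle\,N_G(A)\cap\dmd(N_G(Q))\mid
1\neq Q\subseteq S,\ A\subseteq N_G(Q)\,\rangle,
\]
and we define
\[
\sigma(S)=\langle\,N\cap\tau(A)\mid1\neq A\trianglelefteq S\,\rangle.
\]
We have $\dmd(N_G(A))\subseteq\tau(A)\subseteq\rho^2(A)$. Since $Z(S)$
normalizes every $Q\subseteq S$, we obtain
\begin{equation}\label{eq:incl}
\rho^2(S)\subseteq N\cap\tau(Z(S))\subseteq\sigma(S)\subseteq\rho^3(S).
\end{equation}
The next lemma is immediate from Lemma~\ref{lem:char}(a).

\begin{lemma}\label{lem:dual}
A character $\chi$ of $N$ is trivial on $\sigma(S)$ if and only if, for
every $1\neq A\trianglelefteq S$, there exist
\begin{itemize}
\item[(a)] a character $\chi_A$ of $N_G(A)$ that agrees with $\chi$ on
$N\cap N_G(A)$, and
\item[(b)] for every $1\neq Q\subseteq S$ normalized by~$A$, a character
$\psi_{A,Q}$ of $N_G(Q)$ that agrees with $\chi_A$ on $N_G(A)\cap N_G(Q)$.
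\end{itemize}
\end{lemma}

Call a subgroup \emph{Sylow-normal} if it is a nontrivial normal subgroup
of some Sylow $p$-subgroup of~$G$. The following restriction on
obstructions drives the rest of the paper.

\begin{prop}\label{prop:key}
Let $\chi$ be a character of $N$ that is trivial on $\sigma(S)$ but not
extendable. Let $M$ be a local obstruction with Sylow $p$-subgroup~$T$.
Then $N_M(T)$ normalizes no Sylow-normal subgroup contained in~$T$.
\end{prop}

\begin{proof}
Suppose that it normalizes such a subgroup~$A$. After conjugation,
$T\subseteq S\subseteq N_G(A)$. By Proposition~\ref{prop:obs}(b), applied
to $N_G(A)$, the characters $\chi_A$ and $\theta_T$ agree on $N_M(T)$. Now
$Q=O_p(M)$ lies in $S$ and is normalized by $A\subseteq T$. The restriction
of $\psi_{A,Q}$ to $M$ agrees with $\chi_A$, and hence with $\theta_T$, on
$N_M(T)$. So $M$ is not an obstruction.
\end{proof}

\begin{thm}\label{thm:weak}
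Suppose that some nontrivial subgroup $A$ of $Z(S)$ is weakly closed in $S$
with respect to~$G$. Then every character of $N$ that is trivial on
$\sigma(S)$ is extendable.
\end{thm}

\begin{proof}
Otherwise there is a local obstruction $M=N_G(Q)$, with $Q$ fully
normalized. Then $T=N_S(Q)$ contains~$A$, and $N_M(T)$ normalizes $A$ by
weak closure. This contradicts Proposition~\ref{prop:key}.
\end{proof}

The hypothesis holds if $S$ has rank~$1$. It also holds whenever $N$
controls fusion, in particular if $S$ is abelian or $G$ is $p$-nilpotent.
No condition on centralizers, such as the one imposed for $\rho^2(S)$ in
\cite[Theorem 7.1]{CT2}, is needed.

\section{Arbitrary Sylow subgroup}\label{sec:main}

\noindent
In this section we state the main theorem and reduce it to a question
about simple groups.

\begin{thm}\label{thm:main}
Let $G$ be any finite group with a nontrivial Sylow $p$-subgroup~$S$.
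\begin{itemize}
\item[(a)] A character of $N_G(S)$ is the restriction of a weak
homomorphism of $G$ if and only if it is trivial on $\sigma(S)$.
\item[(b)] $K(G)\cong A(G)\cong\big(N_G(S)/\rho^3(S)\big)^*$.
\item[(c)] $\sigma(S)=\rho^3(S)=\rho^\infty(S)$.
\end{itemize}
\end{thm}

The substance is the ``if'' part of~(a). From now until the end of
Section~\ref{sec:spor}, we assume that \emph{$\chi$ is a character of $N$
that is trivial on $\sigma(S)$ and not extendable, and that $|G|$ is
minimal for the existence of such a character}.

If $S\subseteq X\subseteq G$, then the group $\sigma(S)$ computed in $X$ is
contained in the one computed in~$G$. So for $X\neq G$, the restriction of
$\chi$ to $N_X(S)$ is extendable in~$X$. By Proposition~\ref{prop:obs}(d),
no proper subgroup containing $S$ contains a local obstruction.

\begin{lemma}\label{lem:first}
We have $O_p(G)=1$ and $G=\langle N_G(Q)\mid1\neq Q\subseteq S\rangle$.
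Moreover, $G=HS$ for every normal subgroup $H$ of order divisible by~$p$.
\end{lemma}

\begin{proof}
Take $Q$ as in Proposition~\ref{prop:obs}(a). The subgroup generated by the
normalizers contains $S$ and $N_G(Q)$, so it is~$G$. Also $G$ is itself an
obstruction, so $O_p(G)=1$ by Proposition~\ref{prop:key}.

If $S\cap H\subseteq Q$, then $N_G(Q)$ normalizes $Q\cap H=S\cap H$,
contrary to Proposition~\ref{prop:key}. So $Q$ is a proper subgroup of
$Q(S\cap H)$, and $N_{HQ}(Q)$ has order divisible by~$d$. This group is
normal in $N_G(Q)$, so it is a local obstruction by
Proposition~\ref{prop:obs}(c). It lies in $HS$, and therefore $HS=G$.
\end{proof}

\begin{lemma}\label{lem:central}
The subgroup $Z=O_{p'}(G)$ is central in~$G$, and $\chi$ is faithful on it.
In particular, $Z$ is cyclic.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:weak}, $S$ has rank at least $2$ and $ZS\neq G$. So the
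restriction of $\chi$ to $N_{ZS}(S)$ is extendable in $ZS$. By
Theorem~\ref{thm:nr}, it extends to a character of $ZS$. Restricting, we
get an $S$-invariant character $\lambda$ of $Z$ that agrees with $\chi$ on
$C_Z(S)$.

Choose $\chi_A$ and $\psi_{A,Q}$ as in Lemma~\ref{lem:dual}. We apply
Lemma~\ref{lem:char}(c) three times. First, the restrictions of $\chi_A$
and $\lambda$ to $C_Z(A)$ are $S$-invariant and agree on $C_Z(S)$, so they
are equal. Second, the restrictions of $\psi_{A,Q}$ and $\lambda$ to
$C_Z(Q)$ are $A$-invariant and agree on $C_Z(AQ)$, so they are equal.
Taking $A=Z(S)$, we see that the restriction of $\lambda$ to $C_Z(Q)$ is
$N_G(Q)$-invariant for every $1\neq Q\subseteq S$. Third, for
$g\in N_G(Q)$, the characters $\lambda$ and $\lambda^g$ of $Z$ are
$Q$-invariant and agree on $C_Z(Q)$, so they are equal. By
Lemma~\ref{lem:first}, $\lambda$ is $G$-invariant.

Thus $D=\operatorname{Ker}\lambda$ is normal in $G$ and contains $[Z,G]$.
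It remains to show that $D=1$. Write $\overline G=G/D$. Since $D$ is a
$p'$-group, $N_{\overline G}(\overline R)=N_G(R)/C_D(R)$ for every
$R\subseteq S$. By the previous paragraph, $\chi$, $\chi_A$ and
$\psi_{A,Q}$ descend to the corresponding normalizers in~$\overline G$.

For $R,R'\subseteq S$, an element of $\overline G$ normalizing
$\overline R$ and $\overline{R'}$ lifts to $N_G(\langle R,R'\rangle)$. The
lift normalizes $R$ and~$R'$, because $S\to\overline S$ is injective.
Hence the conditions of Lemma~\ref{lem:dual} still hold in~$\overline G$.
If $D\neq1$, then by minimality the descended character $\overline\chi$
extends to a weak homomorphism $\varphi$ of~$\overline G$. But then
$g\mapsto\varphi(\overline g)$ is a $p$-homomorphism of $G$
extending~$\chi$, a contradiction.
\end{proof}

\begin{prop}\label{prop:structure}
We have $G=HS$, where $H$ is a normal quasisimple subgroup with center~$Z$,
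and $G/Z$ embeds in $\Aut(L)$ for $L=H/Z$. The group $P=S\cap H$ is
nontrivial, and the following hold.
\begin{itemize}
\item[(a)] There is no $1\neq A\trianglelefteq S$ with
$N_H(P)\subseteq\tau(A)$.
\item[(b)] $Z\cap\dmd(N_G(Q))=1$ for every nontrivial $p$-subgroup~$Q$.
\end{itemize}
\end{prop}

\begin{proof}
By the two lemmas, a minimal normal subgroup of $G/Z$ is a product of
nonabelian simple groups of order divisible by~$p$. The derived subgroup
$H$ of its preimage is a central product of quasisimple groups
$H_1,\dots,H_m$, and $G=HS$. As $G/H$ is a $p$-group, $Z=Z(H)$. For the
same reason the centralizer of $H/Z$ in $G/Z$ is a normal $p$-subgroup,
hence trivial.

We have $N=SN_H(S)$ and $N_H(S)\subseteq N_H(P)$. If (a) failed, then
$\sigma(S)=N$ and $\chi$ would be trivial, hence extendable. Part (b) holds
because $\chi$ is faithful on $Z$ and trivial on $\rho^2(S)$.

Suppose that $m\geq2$. Then $H_i\subseteq\dmd(N_G(P\cap H_j))$ for
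$j\neq i$, and $P\cap H_j$ is normal in~$P$. Since $N_H(P)$ is the product
of its intersections with the~$H_i$, it lies in $\tau(P)$. This
contradicts~(a).
\end{proof}

Let $E$ be a nontrivial $p$-subgroup of least order such that $M=N_G(E)$ is
an obstruction. We take $E$ fully normalized in $S$ and put $T=N_S(E)$.
Note that $Z(S)\subseteq C_S(T)\subseteq T$. The symbols $Z$, $H$, $L$,
$P$, $E$, $M$, $T$ keep these meanings until the end of
Section~\ref{sec:spor}.

\begin{lemma}\label{lem:E}
The subgroup $E$ has the following properties.
\begin{itemize}
\item[(a)] It is elementary abelian, and $O^{p'}(M)$ acts irreducibly on
it. If $E\not\subseteq H$, then $|E|=p$.
\item[(b)] If $P$ has a unique elementary abelian subgroup of maximal rank,
then $C_H(E)$ has smaller $p$-rank than~$H$.
\item[(c)] If $p\leq3$ and $|E|\leq p^3$, then some subgroup of $E$ of
order $p$ is not Sylow-normal.
\end{itemize}
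\end{lemma}

\begin{proof}
(a) By Proposition~\ref{prop:obs}, $O^{p'}(M)$ and all its overgroups are
obstructions. So $E$ is a minimal normal subgroup of $O^{p'}(M)$. If
$E\not\subseteq H$, then $E\cap H=1$ and $M\cap H$ centralizes~$E$. Then
$M$ acts on $E$ as a $p$-group, and $|E|=p$.

(b) Otherwise the unique subgroup in question lies in $T\cap H$. It is then
normalized by both $S$ and $N_M(T)$, contrary to
Proposition~\ref{prop:key}.

(c) The group $C_E(T)$ is normalized by $N_M(T)$, so it is not
Sylow-normal. It suffices to show that it has order~$p$. This is clear from
(a) if $|E|\leq p^2$. If $|E|=p^3$, then $O^{p'}(M)$ induces an irreducible
subgroup of $\SL_3(p)$ generated by $p$-elements. This is $\SL_3(p)$, or
possibly $A_4$ or $13{:}3$ if $p=3$. Each of these contains a $p$-element
with a single Jordan block.
\end{proof}

\begin{prop}\label{prop:rank}
The $p$-rank of $L$ is at least~$3$.
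\end{prop}

\begin{proof}
Suppose not. Put $B=N_M(T)$, $V=\Omega_1(Z(T))\cap H$ and
$V_0=\Omega_1(Z(S))\cap H$, so that $1\neq V_0\subseteq V$. By
Proposition~\ref{prop:key}, $B$ does not normalize~$V_0$, and $V$ is not
normal in~$S$. Hence $|V|=p^2$ and $|V_0|=p$. If $E\subseteq H$, then
$E\subseteq V$ because $EV$ is elementary abelian, so $T$ centralizes~$E$.
By Lemma~\ref{lem:E}(a), $|E|=p$ in all cases. Thus $W=VE$ lies in
$\Omega_1(Z(T))$.

We claim that some $u\in P$ satisfies $[W,u]\subseteq V$ and $[V,u]\neq1$.
Suppose first that $P$ contains a subgroup $U\cong C_p\times C_p$ that is
normal in~$S$. Then $[U,S]\subseteq V_0$. Also $U\neq V$, so $U$ does not
centralize~$V$, by the assumption on the rank. We can therefore take
$u\in U$. If there is no such~$U$, then $P$ is cyclic or a $2$-group of
maximal class \cite[Lemma 1.4]{Be}. As $P$ properly contains~$V$, it is
dihedral or semi-dihedral, and $T\cap P=C_P(V)=V$. Since $T\neq TP$, there
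is $u\in N_P(T)$ outside~$T$, and it has the required properties.

Now $u$ acts on $V$ as a transvection with fixed line~$V_0$, and $B$ moves
this line. So $Y=\langle u,B\rangle$ induces on $V$ a group containing
$\SL(V)$. Let $\overline Y$ be the group induced by $Y$ on~$W$. Since $T$
is a Sylow subgroup of $N_Y(E)$ and centralizes~$W$, the stabilizer of $E$
in $\overline Y$ is a $p'$-group. Every line of $V$ is fixed by a
transvection, so $E\not\subseteq V$.

Write $E=\langle x\rangle$. As $G/H$ is a $p$-group, $Y$ centralizes $W/V$.
So $\overline Y$ acts faithfully on the affine plane $xV$, and its
translation subgroup is $V$ or~$1$. In the first case, the stabilizer of
$x$ maps onto the linear part of~$\overline Y$. In the second case,
$\overline Y$ is isomorphic to its linear part. It then has a normal
$p'$-subgroup without nonzero fixed vectors in~$V$, namely $\{\pm1\}$ for
odd $p$ and $C_3$ for $p=2$. This subgroup has a unique fixed point
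in~$xV$, so the action of $\overline Y$ on $xV$ is equivalent to its action
on~$V$. In both cases $p$ divides the order of the stabilizer of~$x$, a
contradiction.
\end{proof}

\section{Groups of Lie type}\label{sec:lie}

\noindent
Suppose in this section that $L=\widehat H/Z(\widehat H)$, where
$\widehat H=\bG^F$ for a simply connected simple algebraic group $\bG$ and
a Steinberg endomorphism~$F$. The Tits group is left to the next section.
We refer to \cite{GLS,MT} for standard facts. The Schur multiplier of $L$
is the product of $Z(\widehat H)$ with an exceptional part, whose order is
a power of the defining characteristic \cite[Section 6.1]{GLS}.

Given a maximal torus $\bT$ and a set $I$ of simple roots, let $\bX_I$ be
the subgroup generated by the root subgroups for $\pm I$. It is simply
connected. For any partition of the set of simple roots, $\bT$ is the
direct product of the corresponding tori $\bT\cap\bX_I$.

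\begin{prop}\label{prop:defining}
The defining characteristic of $L$ is not~$p$.
\end{prop}

\begin{proof}
Suppose that it is. Since $Z$ is a $p'$-group, $H$ is a quotient
of~$\widehat H$. The group $N_H(P)$ is the product of $P$ with the image
of~$\bT^F$, where $\bT$ is maximally split.

Assume that $F$ has at least two orbits on the simple roots. For each
orbit~$I$, the group $\bX_I^F$ is generated by $p$-elements and lies in a
proper standard parabolic subgroup. So it normalizes a nontrivial normal
subgroup of~$P$, and the image of $(\bT\cap\bX_I)^F$ lies in $\tau(P)$.
Hence $N_H(P)\subseteq\tau(P)$, contrary to
Proposition~\ref{prop:structure}(a).

If there is only one orbit, then distinct Sylow $p$-subgroups of $H$
intersect trivially, and $S/P$ is cyclic. As $T\cap P\neq1$, the group
$N_M(T)$ normalizes~$P$. So it normalizes
$A=C_{Z(P)}(T)=C_{Z(P)}(TP)$, a nontrivial subgroup of~$T$. But $TP$ is
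normal in~$S$, and therefore so is~$A$. This contradicts
Proposition~\ref{prop:key}.
\end{proof}

In nondefining characteristic, the Suzuki and Ree groups have $p$-rank at
most~$2$, except for ${}^2G_2(q)$ with $p=2$, where $S$ is abelian. They
are excluded by Proposition~\ref{prop:rank} and Theorem~\ref{thm:weak}. So
$F$ is the Frobenius map of an $\bF_q$-structure, with $p\nmid q$.

Let $e$ be the order of $q$ modulo~$p$, or modulo $4$ if $p=2$. Let $r$ be
the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order
polynomial of~$\bG$. Every $\Phi_e$-torus lies in a Sylow
$\Phi_e$-torus~$\bS$. These tori are all conjugate under~$\widehat H$, and
$\bS^F$ is a product of $r$ cyclic groups of order $\Phi_e(q)$; see
\cite[Chapter 25]{MT}. We use two further results, whose exceptions all
have $p$-rank at most $2$ and so do not occur here.

\begin{itemize}
\item[(L1)] If $p$ is odd, then $P$ has a unique elementary abelian
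subgroup of maximal rank. This rank is at most~$r$, and it equals $r$ if
$p\nmid|Z(\widehat H)|$. See \cite[Theorem 4.10.3]{GLS} or
\cite[10-2]{GL}.
\item[(L2)] Unless $p=2$ and $L$ is symplectic, $N_{\bG}(\bS)^F$ contains
the normalizer of a Sylow $p$-subgroup of~$\widehat H$. See
\cite[Theorems 5.14 and 5.19]{Mal}.
\end{itemize}

Types $B_2$, and $B_n$ with $q$ even, are counted as symplectic. By the
\emph{$E_8$ case} we mean $L=E_8(q)$ with $p=5$ and $e=4$.

\begin{lemma}\label{lem:toral}
If $p$ is odd, then $L$ is not symplectic. Moreover, $e\leq2$ unless we are
in the $E_8$ case.
\end{lemma}

\begin{proof}
If one of the assertions fails, then $p$ is odd, is not a torsion prime
for~$\bG$, and divides neither $|Z(\widehat H)|$ nor the order of a
symmetry of the Dynkin diagram. We show that $C_H(E)$ has $p$-rank~$r$,
which contradicts (L1) and Lemma~\ref{lem:E}(b).

If $E\not\subseteq H$, then $E$ is generated by a conjugate of a standard
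field automorphism of order~$p$ \cite[Proposition 4.9.1]{GLS}. It
centralizes a group of the same type over $\bF_{q_0}$, where $q=q_0^p$.
Since $q_0\equiv q\pmod p$, that group has $p$-rank~$r$.

If $E\subseteq H$, we view $E$ as a subgroup of~$\widehat H$. Because $p$
is not a torsion prime, $E$ lies in a torus and $\bC=C_{\bG}(E)$ is
connected \cite[Theorem 2.28]{St}. Let $\bT$ be an $F$-stable maximal torus
of~$\bC$. It contains~$E$, and $F$ acts on its cocharacters as $q\phi$,
with $\phi$ of finite order. The $p$-part $u$ of $\phi$ lies in the Weyl
group of~$\bG$. Since $\phi$ acts on $E$ as the scalar $q^{-1}$, the
element $u$ centralizes~$E$, so it lies in the Weyl group of~$\bC$. After
twisting $\bT$ by $u^{-1}$ inside~$\bC$, we may assume that $\phi$ has
order prime to~$p$. Now $p$ divides $\Phi_j(q)$ only for $j=ep^i$, so $E$
lies in the $\Phi_e$-part of~$\bT$. Hence $E$ lies in a Sylow
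$\Phi_e$-torus, as required.
\end{proof}

The next two lemmas contradict Proposition~\ref{prop:structure}(a) by
generating a Sylow normalizer inside subgroups of smaller rank. Arguments
of this kind were used for linear groups in \cite{CMN}. We need two
observations.

\begin{itemize}
\item[(O1)] Let $A\trianglelefteq S$ be abelian. If a subgroup $X$
centralizes a nontrivial element of~$A$, then
$N_G(A)\cap[X,X]\subseteq\tau(A)$. This is clear from the definition.
\item[(O2)] Let $G$ act on a set on which $H$ is transitive. A point fixed
by $N_H(P)$ is the only point fixed by~$P$, by Sylow's theorem. It is
therefore fixed by~$S$.
\end{itemize}

\begin{lemma}\label{lem:sp}
The group $L$ is not symplectic.
\end{lemma}

\begin{proof}
Otherwise $p=2$ and $H=\PSp_{2n}(q)$, with $q$ odd and $n\geq2$. We have
$(n,q)\neq(2,3)$ by Proposition~\ref{prop:defining}, since
$\PSp_4(3)\cong U_4(2)$. By \cite{CF}, $N_H(P)$ stabilizes a decomposition
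of the natural module into $n$ orthogonal planes, and it lies in the
product of $P$ with the image of $\Sp_2(q)^n$. By (O2), the image $A$ of
$\{\pm1\}^n$ is normal in~$S$. Each factor $\Sp_2(q)$ centralizes~$A$ and
lies in a perfect group $\Sp_{2n-2}(q)$ that centralizes a nontrivial
element of~$A$. So $N_H(P)\subseteq\tau(A)$ by (O1), a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
The group $H$ is not a quotient of~$\widehat H$.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:toral}, either $e\leq2$ or we are in
the $E_8$ case. Hence $\bT=C_{\bG}(\bS)$ is a maximal torus. Let $W$ be its
Weyl group and put $\widehat N=N_{\bG}(\bS)^F=N_{\bG}(\bT)^F$. By (L2), we
may choose $\bS$ so that the image of $\widehat N$ contains $N_H(P)$.

Automorphisms of $L$ are induced by bijective endomorphisms of $\bG$
commuting with~$F$, so they permute the Sylow $\Phi_e$-tori. By (O2), the
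image $A$ of $O_p(\bT^F)$ in $H$ is normal in~$S$. We obtain a
contradiction by showing that $\widehat N$ maps into $\tau(A)$.

Assume first that $e\leq2$, and put $\epsilon=(-1)^{e-1}$. Then $F$ acts on
the cocharacters of $\bT$ as $\epsilon q\phi$, where $\phi$ permutes a set
of simple roots with $r$ orbits. (For $e=2$, twist a maximally split torus
by the longest element of~$W$.) For each orbit~$I$, the group $\bX_I$ is
$F$-stable. The group $\bT^F$ is the product of the $(\bT\cap\bX_I)^F$, and
$W^F=C_W(\phi)$ is generated by the longest elements of the Weyl groups of
the~$\bX_I$. By Lang's theorem, $\widehat N$ is thus generated by the
groups $\widehat N\cap\bX_I^F$. Here $\bX_I^F$ is $\SL_2(q^{|I|})$, or else
$\SU_3(q)$ with $\epsilon=1$, or $\SL_3(q)$ with $\epsilon=-1$.

If $I$ is a union of $j$ orbits, then $\bX_I$ centralizes a subtorus of
$\bS$ with group of fixed points $(C_{q-\epsilon})^{r-j}$. We claim that
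for $j=1$ this group has a $p$-element outside $Z(\widehat H)$. For odd
$p$, we have $r\geq3$ by (L1), while $O_p(Z(\widehat H))$ is cyclic. For
$p=2$, we have $r\geq2$, because types $A_1$ and $A_2$ have $2$-rank~$2$.
Moreover $4$ divides $q-\epsilon$, while $Z(\widehat H)$ never contains
$C_4\times C_4$ and contains $C_4$ only when $r\geq3$. This proves the
claim. By (O1), $\widehat N\cap\bX_I^F$ maps into $\tau(A)$ whenever
$\bX_I^F$ is perfect.

For $q\leq3$ we have $\epsilon=-1$, so only two imperfect groups occur. If
$\bX_I^F=\SL_2(3)$, then $p=2$ and $\widehat N\cap\bX_I^F\cong Q_8$, which
maps into $\dmd(N_G(A))\subseteq\tau(A)$.

If $\bX_I^F=\SL_2(2)$, then $p=3$ and $I=\{\alpha\}$. As $r\geq3$ and $L$
is not symplectic, $\alpha$ is adjacent to a simple root $\beta$ of the
same length, and $\phi^2=1$. Let $I'$ consist of $\alpha$ and the orbit
of~$\beta$. Then $\bX_{I'}^F$ is $\SL_4(2)$ or $\SU_3(2)=3^{1+2}{:}Q_8$. In
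both cases its derived subgroup contains all its involutions, and hence
contains~$\bX_I^F$. Furthermore $\bX_{I'}^F$ centralizes the subgroup
$(C_3)^{r-2}$ above. This subgroup is not central, because $Z(\widehat H)$
has order at most $3$ and is trivial unless $r\geq5$. So (O1) applies
again.

In the $E_8$ case, $F$ acts on the cocharacter lattice $Y$ as $qw$, where
$w\in W$ and $w^2=-1$. Each root $\alpha$ is orthogonal to $w\alpha$. So
the roots fall into $60$ sets $\{\pm\alpha,\pm w\alpha\}$, each defining an
$F$-stable subgroup $\bX$ with $\bX^F\cong\SL_2(q^2)$. The group
$W^F=C_W(w)$ is the complex reflection group $G_{31}$ (see \cite{Sp}). It
is generated by its $60$ reflections, which are the elements
$s_\alpha s_{w\alpha}$. The group $\bT^F\cong Y/(F-1)Y$ is generated by the
images of the coroots. Hence the groups $\widehat N\cap\bX^F$
generate~$\widehat N$. Each $\bX^F$ is perfect and centralizes a subgroup
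of $\bT^F$ of order $(q^2+1)^3$, so (O1) completes the proof.
\end{proof}

\begin{prop}\label{prop:lie}
The group $L$ is not of Lie type.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic}, $H$ is an exceptional cover of~$L$. The list in
\cite[Section 6.1]{GLS}, together with Propositions \ref{prop:rank}
and~\ref{prop:defining}, leaves the following cases:
\begin{align*}
p&=2,\quad|Z|=3,&L&\in\{U_4(3),\ \Omega_7(3),\ G_2(3)\};\\
p&=3,\quad|Z|=2,&L&\in\{\Omega_8^+(2),\ {}^2E_6(2),\ F_4(2),\ U_6(2)\}.
\end{align*}
For four of these simple groups, $H$ has a subgroup $X$ with $O_p(X)\neq1$
and $Z\subseteq[X,X]$, contrary to Proposition~\ref{prop:structure}(b).
The subgroups are listed below, with an overgroup in which each can be
found; see \cite{Atlas}.
\[
\begin{array}{l|l|l}
H&X&\text{found in}\\ \hline
3_1.U_4(3)&2^4{:}3A_6&\text{the Coxeter--Todd lattice group modulo }\pm1\\
3_2.U_4(3)&2^4{:}3A_6&2^4{:}3A_7\subset3.McL\\
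3.\Omega_7(3)&6_1.U_4(3)&6.U_6(2)\subset3.Fi_{22}\\
2.\Omega_8^+(2)&3\times\Sp_4(3)&\text{the Weyl group of type }E_8\\
2.{}^2E_6(2)&3\times2.U_6(2)&3\times Fi_{22}\text{ in the Baby Monster}
\end{array}
\]

In the other three cases $G=H$. Indeed, $G$ centralizes~$Z$, whereas the
outer automorphism of $G_2(3)$ inverts the center of $3.G_2(3)$, and the
outer automorphisms of order $3$ of $U_6(2)$ permute its three double
covers transitively. The outer automorphism group of $F_4(2)$ has
order~$2$.

The group $G_2(3)$ has $2$-rank $3$ and a single class of involutions. This
contradicts Lemma~\ref{lem:E}(c).

The group $F_4(2)$ has $3$-rank~$4$, and each of its subgroups of order $3$
either is Sylow-normal or has centralizer $3\times\Sp_6(2)$. By (L1) and
Lemma~\ref{lem:E}(b), $|E|\leq27$. So $E$ contains a subgroup of the second
kind, by Lemma~\ref{lem:E}(c). Every elementary abelian $3$-subgroup of
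$\Sp_6(2)$ lies in one of rank~$3$, as shown in the proof of
Lemma~\ref{lem:toral}. Hence $C_H(E)$ has $3$-rank~$4$, contrary to
Lemma~\ref{lem:E}(b).

Finally let $L=U_6(2)$, which has $3$-rank~$4$, and let $\widehat E$ be the
preimage of $E$ in $\SU_6(2)$. A matrix whose cube is a scalar
$\omega\neq1$ has characteristic polynomial $(t^3-\omega)^2$ and
determinant $\omega^2\neq1$. So $\widehat E$ has exponent~$3$. If it is
abelian, then it is diagonal in an orthonormal basis, and $C_H(E)$ has
$3$-rank~$4$. This contradicts (L1) and Lemma~\ref{lem:E}(b).

Otherwise the commutator form on $E$ is nondegenerate, by irreducibility.
Since $9\nmid6$, we get $\widehat E\cong3^{1+2}$. Its normalizer in
$\GU_6(2)$ is $\GU_3(2)\otimes\GU_2(2)$, where
$\det(a\otimes b)=\det(a)^2$. So $M$ induces on $E$ the group
$\SU_3(2)/3^{1+2}\cong Q_8$. Then $O^{3'}(M)$ centralizes~$E$, contrary to
Lemma~\ref{lem:E}(a).
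\end{proof}

\section{Alternating and sporadic groups}\label{sec:spor}

\begin{prop}\label{prop:alt}
The group $L$ is not an alternating group.
\end{prop}

\begin{proof}
Suppose that $L=A_n$. If $p=2$, then $n\geq8$ by
Proposition~\ref{prop:rank}. So $Z=1$ and $N_H(P)=P\subseteq\tau(P)$, a
contradiction.

If $p$ is odd, then $m=\lfloor n/p\rfloor\geq3$ and $G=H$. The preimage of
$A_{n-p}$ in $H$ is perfect and centralizes an element of order~$p$. So
$Z=1$ by Proposition~\ref{prop:structure}(b). The $p$-cycles in $P$
generate a group $A=\langle c_1,\dots,c_m\rangle$, with the $c_i$ disjoint,
and $N_H(P)\subseteq N_H(A)$.

The normalizer of $A$ in the symmetric group is
$D=(\operatorname{AGL}_1(p)\wr S_m)\times S_{n-mp}$. Let $D_i$ be the
subgroup fixing the support of $c_i$ pointwise, and put
$D_i^+=D_i\cap A_n$. Since $m\geq3$, we have $D=\langle D_1,D_2\rangle$,
and $D_1\cap D_2$ contains an odd permutation. This permutation normalizes
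both $D_1^+$ and~$D_2^+$, so $N_H(A)=\langle D_1^+,D_2^+\rangle$. Each
$D_i^+$ lies in a perfect group $A_{n-p}$ centralizing~$c_i$. By (O1),
$N_H(A)\subseteq\tau(A)$, contrary to Proposition~\ref{prop:structure}(a).
\end{proof}

\begin{prop}\label{prop:spor}
The group $L$ is neither a sporadic group nor the Tits group.
\end{prop}

\begin{proof}
Suppose that it is. Since $P$ has rank at least~$3$, Craven's results
\cite[Theorem 4.1 and Table 1]{Cr} give
\begin{equation}\label{eq:craven}
N_H(P)=\langle\,N_H(P)\cap O^{p'}(N_H(Q))\mid1\neq Q\subseteq P\,\rangle,
\end{equation}
unless $(H,p)$ is $(J_3,3)$ or $(3.J_3,2)$. If \eqref{eq:craven} holds and
$Z(P)\subseteq Z(S)$, then $N_H(P)\subseteq\tau(Z(P))$, contrary to
Proposition~\ref{prop:structure}(a). For the remaining facts on sporadic
groups, see \cite{Atlas} and \cite[Chapter 5]{GLS}.

Suppose that $G\neq H$, so that $p=2$. The center of each sporadic triple
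cover is inverted by the outer automorphism, so $Z=1$ and
\eqref{eq:craven} holds. Also $N_H(P)\neq P$ by
Proposition~\ref{prop:structure}(a). Among the groups that have an outer
automorphism, this leaves $J_2$, $J_3$, $Suz$ and $HN$ (see
\cite[Table 1]{Cr}). For each of them $|Z(P)|=2$, so $Z(P)\subseteq Z(S)$,
a contradiction.

Therefore $G=H$, and we are in one of the two exceptional cases. If $H=J_3$
and $p=3$, then $\Omega_1(P)$ is elementary abelian of order~$27$. It
contains~$E$, contrary to Lemma~\ref{lem:E}(b). If $H=3.J_3$ and $p=2$,
then $H$ has $2$-rank $4$ and one class of involutions, so $|E|=16$ by
Lemma~\ref{lem:E}(c). But $S$ has exactly two elementary abelian subgroups
of order~$16$. So $T$ has index at most $2$ in $S$ and is Sylow-normal,
contrary to Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the classification of finite simple groups and Propositions
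\ref{prop:lie}, \ref{prop:alt} and~\ref{prop:spor}, there is no minimal
counterexample. So every character of $N$ that is trivial on $\sigma(S)$ is
extendable. Conversely, an extendable character is trivial on
$\rho^\infty(S)\supseteq\sigma(S)$. This proves~(a).

Since $N/\sigma(S)$ is an abelian $p'$-group, $\sigma(S)$ is the common
kernel of the characters that are trivial on it. Hence
$\rho^\infty(S)\subseteq\sigma(S)$, and (c) follows from~\eqref{eq:incl}.
Part (b) follows from (a), (c), Lemma~\ref{lem:unique} and
Theorem~\ref{thm:balmer}.
\end{proof}

\section{Examples}

\noindent
The groups $G_2(5)$ and $3.J_3$ show that the third step is needed for
$p=3$ and $p=2$ respectively \cite{CT2,Cr}. The following family works for
all primes and can be checked by hand.

\begin{exm}
Let $p$ be any prime, let $n=p^2+1$, and let $\ell>n$ be a prime. Put
$G=V\rtimes S_n$, where $V=\bF_\ell^n$ is the permutation module with basis
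$v_1,\dots,v_n$. Let $S\subseteq S_n$ be a Sylow $p$-subgroup fixing the
point~$n$. It is transitive on the other points. We show that
$\rho^2(S)\neq\rho^3(S)$.

For $1\neq Q\subseteq S$ we have $N_G(Q)=V^Q\rtimes N_{S_n}(Q)$. Summing
the coordinates over the points moved by~$Q$, and over the points fixed
by~$Q$, gives two homomorphisms $N_G(Q)\to\bF_\ell$. Both vanish on
$\dmd(N_G(Q))$. The $V$-component of an element of $N$ has the form
$(a,\dots,a,b)$. If $Q$ moves $m$ points, then the two homomorphisms take
the values $ma$ and $(p^2-m)a+b$ on this element. As $0<m<\ell$, both
vanish only if $a=b=0$. Hence $\rho^2(S)\subseteq S_n$.

Now let $A\trianglelefteq S$ be generated by $p$ disjoint $p$-cycles, with
supports $B_1,\dots,B_p$. Fix~$j$, and let $Q$ be generated by one of these
cycles whose support is not~$B_j$. For $i\in B_j$, the vector $v_i-v_n$ is
a commutator in $N_G(Q)$. So $w_j=\sum_{i\in B_j}(v_i-v_n)$ lies in
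$N_G(A)\cap\dmd(N_G(Q))\subseteq\tau(A)$. Therefore
\[
w_1+\dots+w_p=(1,\dots,1,-p^2)
\]
lies in $N\cap\tau(A)\subseteq\rho^3(S)$, but not in $\rho^2(S)$.
\end{exm}

\begin{thebibliography}{99}

\bibitem{Al} J.~L. Alperin, \emph{Sylow intersections and fusion},
J. Algebra 6 (1967).

\bibitem{Ba} P. Balmer, \emph{Modular representations of finite groups with
trivial restriction to Sylow subgroups}, J. Eur. Math. Soc. 15 (2013).

\bibitem{Be} Y. Berkovich, \emph{Groups of Prime Power Order, Vol.~1},
de Gruyter, 2008.

\bibitem{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver,
\emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. 359
(2007).

\bibitem{CMN} J.~F. Carlson, N. Mazza and D.~K. Nakano, \emph{Endotrivial
modules for the general linear group in a nondefining characteristic},
Math. Z. 278 (2014).

\bibitem{CMT} J.~F. Carlson, N. Mazza and J. Th\'evenaz, \emph{Endotrivial
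modules for $p$-solvable groups}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{CT1} J.~F. Carlson and J. Th\'evenaz, \emph{The classification of
torsion endo-trivial modules}, Ann. of Math. 162 (2005).

\bibitem{CT2} J.~F. Carlson and J. Th\'evenaz, \emph{The torsion group of
endotrivial modules}, Algebra Number Theory 9 (2015); arXiv:1408.3982.

\bibitem{CF} R. Carter and P. Fong, \emph{The Sylow $2$-subgroups of the
finite classical groups}, J. Algebra 1 (1964).

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{Cr} D.~A. Craven, \emph{Trivial-source endotrivial modules for
sporadic groups}, Beitr. Algebra Geom. 62 (2021); arXiv:2006.02740.

\bibitem{GL} D. Gorenstein and R. Lyons, \emph{The local structure of
finite groups of characteristic $2$ type}, Mem. Amer. Math. Soc. 276 (1983).

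\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
Classification of the Finite Simple Groups, Number~3}, Amer. Math. Soc.,
1998.

\bibitem{Gr} J. Grodal, \emph{Endotrivial modules for finite groups via
homotopy theory}, J. Amer. Math. Soc. 36 (2023), 177--250.

\bibitem{Mal} G. Malle, \emph{Height $0$ characters of finite groups of Lie
type}, Represent. Theory 11 (2007).

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and
Finite Groups of Lie Type}, Cambridge Univ. Press, 2011.

\bibitem{Maz} N. Mazza, \emph{On the orbit category on nontrivial
$p$-subgroups and endotrivial modules}, arXiv:2501.11415.

\bibitem{NR} G. Navarro and G.~R. Robinson, \emph{On endo-trivial modules
for $p$-solvable groups}, Math. Z. 270 (2012).

\bibitem{Sp} T.~A. Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. 25 (1974).

\bibitem{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math.
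15 (1975).

\end{thebibliography}

\end{document}
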